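\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Integrals without Integration for Nonlinear Hyperbolic Systems\\ Admitting a Full Set of Symmetry Drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Startsev proved that an $n$-component system $u_{xy}=F(x,y,u,u_x,u_y)$ has full sets of symmetry drivers if and only if it has full sets of formal integrals. We determine when the genuine integrals of such a system can be obtained from $F$ by differentiation and arithmetic operations alone. This is always possible for autonomous systems: they have full sets of integrals and drivers that are rational in the derivatives of $u$ and the partial derivatives of $F$. In general, at least $n-\mu$ independent $x$-integrals have this form, where $\mu$ counts the point symmetry drivers, and every system attains this bound after a suitable point transformation. We also prove that each scalar Darboux integrable equation with rational or algebraic right-hand side has rational or algebraic integrals, respectively, and that the statement on rational integrals fails for $n=2$.

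\medskip\noindent
\emph{Key words:} Darboux integrability; integral; symmetry driver; Liouville equation; differential field; Noether operator.

\noindent
\emph{2020 Mathematics Subject Classification:} 37K10; 35L70; 35A30; 12H05.
\end{abstract}

\section{Introduction}

This paper deals with the hyperbolic systems
\begin{gather}\label{hyp}
u_{xy}=F(x,y,u,u_x,u_y)
\end{gather}
for an $n$-component vector $u(x,y)$, with analytic $F$. An $x$-integral of \eqref{hyp} is a function $w(x,y,u,u_x,u_{xx},\dots)$ whose total derivative $D_y(w)$ vanishes on solutions, and $y$-integrals are defined by interchanging $x$ and $y$. The system is Darboux integrable if it has $n$ independent integrals of each kind. Such systems also possess symmetry drivers, that is, differential operators which turn an arbitrary function of $x$ (or of $y$) into a symmetry.

For instance, the Liouville equation $u_{xy}=e^u$ has the driver $D_x+u_x$ and the polynomial integral $u_{xx}-u_x^2/2$. The lowest integral $e^{-u}u_x$ of the equation $u_{xy}=u_xu_y$ involves a function that does not occur in the equation, but its logarithmic derivative $u_{xx}/u_x-u_x$ is a rational integral. On the other hand, the integral $u_x-\int h\,dy$ of the equation $u_{xy}=h(x,y)$ contains a quadrature, although this equation has the simplest possible driver, the identity. Our aim is to explain the difference between these examples.

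For $n=1$, the existence of drivers in both directions is equivalent to Darboux integrability. This follows from results on Laplace invariants \cite{AJ,AK,SZh,St98}. For arbitrary $n$, Sokolov and Startsev \cite{StS} constructed drivers from integrals. The work closest to ours is \cite{St17}, where Startsev showed that full sets of drivers exist if and only if there are full sets of formal integrals (operators that have the defining property of linearized integrals). Two ways to pass from formal integrals to genuine ones without integration are discussed there. One can apply a formal integral to a symmetry, or take the coefficients of its composition with a driver, as in \cite{ZhS} (see also \cite{St20}). It is left open in \cite{St17} whether such operations yield a full set of integrals. Explicit integrals are known for particular classes, notably for Toda chains \cite{LSSh}, while the general method of characteristic Lie rings \cite{ZMHS} requires solving a system of first-order partial differential equations. New Darboux integrable equations are still being found even for $n=1$ \cite{St26}.

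Let $\cK_F$ be the field generated over $\mathbb Q$ by the derivatives of $u$ and by $F$ together with all its partial derivatives. A driver is called a point driver if its coefficients depend only on $x$, $y$, $u$, and $\mu$ denotes the number of independent point $x$-drivers. For any system with full sets of drivers (on whose coefficients nothing is assumed) we prove the following.
\begin{enumerate}
\item If $F$ does not depend on $x$, then $\cK_F$ contains a full set of $x$-integrals and the coefficients of a full set of $x$-drivers (Corollary~\ref{aut} and Proposition~\ref{drv}). Thus an autonomous system has autonomous integrals, and these can be chosen rational if $F$ is rational.
\item In general, $\cK_F$ contains at least $n-\mu$ independent $x$-integrals (Theorem~\ref{main}). For every system this bound becomes an equality after a suitable change $\tilde u=\Psi(x,y,u)$ (Theorem~\ref{sharp}). In this sense point drivers are exactly the obstruction to finding integrals without integration.
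\item If $n=1$ and $F$ is rational or algebraic, then there are rational or algebraic integrals, respectively, even when $\mu=1$ (Theorem~\ref{scal}). For $n=2$ there is a rational Darboux integrable system without a full set of rational integrals (Proposition~\ref{counter}).
\end{enumerate}
We have not found these statements in the literature even for $n=1$.

The mere existence of analytic integrals is an easier matter. It follows from the Frobenius theorem by an argument known in control theory \cite{AMP}, and we include it among the preliminaries in Section~\ref{prel}. That argument involves solving nonlinear differential equations and does not control the field in which the integrals lie. Our construction is described in Section~\ref{inv}. The linearized system has canonical finite-dimensional quotients, which can be computed by linear algebra over $\cK_F$, and every $D_y$-stable subspace of such a quotient produces integrals in $\cK_F$. In Section~\ref{exist} we show that there are enough of them by studying a driver that annihilates them all. Section~\ref{alg} is devoted to rational and algebraic right-hand sides.

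\section{Notation and preliminary facts}\label{prel}

\subsection{Variables, functions and fields}

Mixed derivatives of $u$ are always eliminated by means of \eqref{hyp}. Thus each function depends on finitely many of the variables $x$, $y$, $u=u_0=\bar u_0$, $u_i=\partial^iu/\partial x^i$, $\bar u_i=\partial^iu/\partial y^i$. The total derivatives $D_x$ and $D_y$ are the commuting derivations for which $D_x(u_i)=u_{i+1}$, $D_y(\bar u_i)=\bar u_{i+1}$ and $D_y(u_1)=D_x(\bar u_1)=F$. Every definition and statement has a counterpart under the interchange of $x$ and $y$. We state only one of the two and mark the counterparts by a bar.

All considerations are local and complex analytic; real analytic systems are complexified. We work near a generic base point, which may be moved off a proper analytic subset when necessary, and denote by $\cA$ the field of germs of meromorphic functions at this point.

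\begin{Definition}
The field $\cK_F\subset\cA$ is generated over $\mathbb Q$ by the components of $u_i$, $\bar u_i$, $i\ge1$, and by the components of $F$ and all their partial derivatives. A field $\cK$ is \emph{admissible} if it is obtained from $\cK_F$ by adjoining some constants and finitely many functions together with all their partial derivatives.
\end{Definition}

An admissible field is closed under partial derivatives and under $D_x$, $D_y$. From now on $\cK$ is such a field, the main case being $\cK=\cK_F$. We put
\[
\cI=\{g\in\cA\colon D_y(g)=0\},\qquad \cC=\cK\cap\cI .
\]
Both are fields closed under $D_x$. For a vector space $E$ over $\cK$ we write $E^{\cA}=\cA\otimes_{\cK}E$.

We use the standard properties of rings of ordinary differential operators such as $\cK[D_x]$. They have no zero divisors, any two non-zero operators have non-zero common left and right multiples, and finitely generated torsion-free modules over them are free.

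\subsection{Symmetries and drivers}

A vector $f\in\cA^n$ is a \emph{symmetry} of \eqref{hyp} if $L(f)=0$, where
\[
L=D_xD_y-F_{u_x}D_x-F_{u_y}D_y-F_u .
\]
A symmetry defines the derivation $X_f(g)=g_*(f)$, where $g_*=g_u+\sum_{i\ge1}(g_{u_i}D_x^i+g_{\bar u_i}D_y^i)$. This derivation commutes with $D_x$ and $D_y$. If $f$ and $g$ are symmetries, then so is $[f,g]=X_f(g)-X_g(f)$, and $[X_f,X_g]=X_{[f,g]}$.

\begin{Definition}
Following \cite{St17}, we call an operator $\sigma=\sum_{i=0}^k\varsigma_iD_x^i$, where $\varsigma_i\in\cA^n$ and $\varsigma_k\ne0$, an \emph{$x$-driver} if $\sigma(\phi)$ is a symmetry for every scalar function $\phi(x)$. The vector $\varsigma_k$ is its \emph{separant}, and drivers are \emph{essentially independent} if their separants are linearly independent over $\cA$. We say that $\sigma$ is a \emph{point driver} if all $\varsigma_i$ depend only on $x$, $y$, $u$. The largest number of essentially independent point $x$-drivers is denoted by $\mu$.
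\end{Definition}

The domain is taken so small that $\mu$ does not grow when it is shrunk further. Collecting the coefficients of the derivatives of $\phi$ in $L(\sigma(\phi))=0$, we get
\begin{gather}\label{chain}
(D_y-F_{u_x})(\varsigma_k)=0,\qquad (D_y-F_{u_x})(\varsigma_{i-1})=-L(\varsigma_i),\quad 1\le i\le k,\qquad L(\varsigma_0)=0 .
\end{gather}
By descending induction on $i$, the $\varsigma_i$ do not depend on $\bar u_j$, $j\ge1$. Relations \eqref{chain} are equivalent to $L\circ\sigma=(D_x-F_{u_y})\circ\sigma\circ D_y$, so $\sigma$ maps the whole field $\cI$ into symmetries \cite{St17}.

When an $x$-driver $\sigma$ is fixed, we abbreviate $X_{\sigma(\phi)}$ to $X_\phi$. We say that $\sigma$ \emph{annihilates} a function $g$ if $X_\phi(g)=0$ for all $\phi$. The following observation is used repeatedly. If a finite sum $\sum_i\phi^{(i)}e_i$, with $e_i$ independent of $\phi$, lies in a given $\cA$-subspace for all $\phi(x)$, then each $e_i$ lies in this subspace. To see this, take $\phi=1,x,x^2,\dots$ in turn.

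\subsection{Linearizations and integrals}

Let $\cM$ be the vector space over $\cK$ whose basis consists of the components of $du$, $du_i$, $d\bar u_i$, $i\ge1$. Here $d$ is the differential with $x$ and $y$ treated as parameters. Each of the derivations $Y=D_x,D_y,X_f$ acts on $\cM^{\cA}$ by the rule $Y(g\,dh)=Y(g)\,dh+g\,dY(h)$, and $D_x$, $D_y$ preserve $\cM$. For a symmetry $f$, the formula $(dh)(f)=X_f(h)$ defines a linear functional $\omega\mapsto\omega(f)$ that commutes with $D_x$ and $D_y$. If $g$ is another symmetry, then
\begin{gather}\label{pair}
X_g(\omega(f))=(X_g\omega)(f)+\omega([g,f]).
\end{gather}

Let $V_k\subset\cM$ be spanned by the components of $du,du_1,\dots,du_k$, and let $V=\bigcup_kV_k$. Then $\cM=V+\bar V$, $V\cap\bar V=V_0$ and
\begin{gather}\label{top}
D_y(du_k)\equiv F_{u_x}du_k \pmod{V_{k-1}+\bar V_1},\qquad k\ge1 .
\end{gather}
If $\omega=\sum_{i=0}^p\nu_i\,du_i$ with rows $\nu_i$ and $\nu_p\ne0$, then $p$ is the \emph{order} and $\nu_p$ is the \emph{separant} of $\omega$. The operator $\sum\nu_iD_x^i$ is a \emph{formal $x$-integral} in the sense of \cite{St17} precisely when $D_y\omega=0$. An \emph{$x$-integral} is an element $w\in\cI$ that is not a function of $x$ alone, and its order and separant are those of $dw$. Integrals, formal or genuine, are \emph{essentially independent} if their separants are linearly independent over $\cA$. A \emph{full set} of integrals or drivers consists of $n$ essentially independent ones. The system is \emph{Darboux integrable} if it has full sets of $x$- and $y$-integrals.

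\begin{Definition}
We denote by $r(\cK)$ the largest number of essentially independent $x$-integrals that belong to $\cK$.
\end{Definition}

Let $T\subset\cM$ be the subspace of all $\omega$ for which $\omega,D_y\omega,D_y^2\omega,\dots$ span a finite-dimensional space. In other words, $T$ is the torsion submodule of $\cM$ over $\cK[D_y]$. Likewise, $\bar T$ is the torsion submodule over $\cK[D_x]$. We put $T_k=T\cap V_k$.

\begin{Lemma}\label{tor}
\begin{enumerate}
\item[$(a)$] $T\subset V$ and $T\cap\bar V=0$. The space $T_k$ is the largest $D_y$-stable subspace of $V_k$, and $T^{\cA}$ is the torsion submodule of $\cM^{\cA}$ over $\cA[D_y]$.
\item[$(b)$] $T^{\cA}$ and $\bar T^{\cA}$ are stable under $D_x$, $D_y$ and all $X_f$.
\item[$(c)$] $\omega(\sigma(\phi))=0$ for every $\omega\in\bar T^{\cA}$ and every $x$-driver $\sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ If $j\ge1$ is the largest index for which $d\bar u_j$ occurs in $\omega$, then $d\bar u_{j+1}$ occurs in $D_y\omega$ by \eqref{top}. Hence $T\subset V$. The $\cK[D_y]$-module $\bar V$ is free, so $T\cap\bar V=0$. Next, $D_yT_k\subset T\cap(V_k+\bar V_1)=T_k$, and any $D_y$-stable subspace of $V_k$ lies in $T$. Therefore $T_k$ is the last term of the decreasing sequence
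\begin{gather}\label{flag}
U_0=V_k,\qquad U_{i+1}=\{\omega\in U_i\colon D_y\omega\in U_i\}.
\end{gather}
Here $U_{i+1}$ is the kernel of a linear map $U_i\to\cM/U_i$, so the construction commutes with extension of the field.

$(b)$ Let $Y$ be one of the listed operators. If $U$ is a finite-dimensional $D_y$-stable subspace, then so is $U+Y(U)$, by the Leibniz rule and the equality $[Y,D_y]=0$. The same applies with $D_x$ in place of $D_y$.

$(c)$ We have $R(\omega)=0$ for some non-zero $R\in\cA[D_x]$, and $\omega(\sigma(\phi))=B(\phi)$ for some $B\in\cA[D_x]$. Then $R\circ B=0$, whence $B=0$.
\end{proof}

Part $(a)$ and its counterpart $\bar T\subset\bar V$ imply that
\begin{gather}\label{cap}
\bar V\cap(T+N)=N\qquad\text{for every subspace } N\subset\bar T .
\end{gather}

The next lemma is a version of the integrability of the space $\mathcal H_\infty$ of a nonlinear control system \cite{AMP}, with $y$ as the time and $u_y$ as the control. For scalar equations compare \cite{AJ}. We give a proof for completeness.

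\begin{Lemma}\label{frob}
For $k\ge1$, the space $T_k^{\cA}$ has a basis consisting of differentials of $x$-integrals.
\end{Lemma}

\begin{proof}
The computation \eqref{flag} can be carried out over the $D_y$-stable field of functions that do not depend on $u_i$, $i>k$. Let $\omega$ be the column formed by a basis of $T_k^{\cA}$ with coefficients in this field. Then $D_y\omega=B\omega$ for a matrix $B$ over the same field, and
\begin{gather}\label{domega}
D_y(d\omega)=dB\wedge\omega+B\,d\omega .
\end{gather}
The $\cA[D_y]$-module $U=(V_k+\bar V)^{\cA}/T_k^{\cA}$ is finitely generated and torsion-free, so it is free, with some basis $e^a$. Identify $D_y^ie^a\otimes D_y^je^b$ with $\xi^i\eta^je^a\otimes e^b$. On the terms of highest degree in $\xi$, $\eta$, the operator $D_y$ acts as multiplication by $\xi+\eta$. Thus it raises the degree of every non-zero element of $U\otimes U$, and $\Lambda^2U$ has no non-zero finite-dimensional $D_y$-stable subspace. By \eqref{domega}, the images of the components of $d\omega$ in $\Lambda^2U$ therefore vanish.

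The Frobenius theorem now gives a vector function $z$ such that $dz$ is a basis of $T_k^{\cA}$. Since the components of $dD_y(z)$ lie in $T_k^{\cA}$, we have $D_y(z)=h(x,y,z)$. It remains to replace $z$ by a complete set of first integrals of the ordinary differential system $z_y=h(x,y,z)$, in which $x$ is a parameter.
\end{proof}

\begin{Corollary}\label{equiv}
The following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] system \eqref{hyp} has full sets of $x$- and $y$-drivers;
\item[$(ii)$] it has full sets of formal $x$- and $y$-integrals;
\item[$(iii)$] the spaces $V/T$ and $\bar V/\bar T$ are finite-dimensional;
\item[$(iv)$] it is Darboux integrable.
\end{enumerate}
\end{Corollary}

\begin{proof}
The equivalence of $(i)$ and $(ii)$ is \cite[Theorem~3.2]{St17}. The operator $D_x$ raises the order of a form in $V^{\cA}$ by one and preserves its separant, so $(ii)$ implies $(iii)$. If $(iii)$ holds, then $V_p=V_{p-1}+T_p$ for large $p$, and Lemma~\ref{frob} gives $(iv)$. Taking differentials, we get $(ii)$ from $(iv)$.
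\end{proof}

From now on, \emph{the system is assumed to satisfy these conditions}. The only exception is system \eqref{ex2} at the end of the paper. In particular, the space
\[
Q=\cM/(T+\bar T)
\]
is finite-dimensional. The commuting operators $D_x$ and $D_y$ on $Q$ form a zero-curvature representation of \eqref{hyp} with coefficients in $\cK$. The space $Q$ plays the role of the dual of the Vessiot algebra of \cite{AFV}, but we shall not use that theory.

\section{Integrals generated by stable subspaces}\label{inv}

Consider the quotients $\cM/N$, where $N$ has finite codimension, is stable under $D_x$ and $D_y$, and $N^{\cA}$ is stable under the operators $X_\phi$ of all $x$-drivers. We call a space $E$ \emph{natural} if it is obtained from $\cK$ and such quotients by finitely many direct sums, symmetric powers and exterior powers. The operators $D_x$, $D_y$ act on $E$, and the operators $X_\phi$ act on $E^{\cA}$ and commute with them. For a fixed $e\in E^{\cA}$, the element $X_\phi e$ is a finite sum $\sum\phi^{(i)}e_i$. By Lemma~\ref{tor}, the space $Q$ is natural.

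Let $P$ be a $D_y$-stable subspace of dimension $s>0$ in a natural space $E$, and let $\pi\in\Lambda^sE$ be the exterior product of a basis of $P$. Let $\cD\in\cK[D_x]$ be the monic operator of the least order $m$ such that $\cD\pi=0$. It can be written uniquely as
\begin{gather}\label{wil}
\cD=\nabla^m+w_2\nabla^{m-2}+\dots+w_m,\qquad \nabla=D_x+a,\qquad a,w_j\in\cK .
\end{gather}
The $w_j$ are the classical seminvariants of a linear differential operator \cite{Wil}. For Toda chains, the passage from a zero-curvature representation to a scalar operator whose coefficients are integrals is well known, cf.~\cite{DS}. What we need in addition is the second assertion of the following lemma.

\begin{Lemma}\label{key}
The functions $w_2,\dots,w_m$ belong to $\cC$. If an $x$-driver annihilates them, then $X_\phi(P^{\cA})\subset P^{\cA}$ for all $\phi$.
\end{Lemma}

\begin{proof}
Let $Y$ be $D_y$ or $X_\phi$, and let $c\in\cA$. For $R\in\cA[D_x]$ put $\partial R=Y(R)+[R,c]$, where $Y$ is applied to the coefficients of $R$. Then $\partial$ is a derivation of $\cA[D_x]$. It acts as $Y$ on functions and maps $\nabla$ to the function $Y(a)+D_x(c)$. Applying $Y$ to $\cD\pi=0$, we obtain
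\begin{gather}\label{var}
\cD(Y\pi-c\pi)=-(\partial\cD)\pi .
\end{gather}

First take $Y=D_y$. Since $P$ is stable, $D_y\pi=c\pi$ for some $c\in\cK$. With this $c$, the operator $\partial\cD$ annihilates $\pi$ and has order less than $m$, so it is zero. Its coefficient of $D_x^{m-1}$ is $m\,\partial\nabla$. Therefore
\begin{gather}\label{ac}
D_y(a)+D_x(c)=0 ,
\end{gather}
and $0=\partial\cD=\sum_jD_y(w_j)\nabla^{m-j}$. This proves the first assertion.

Now take $Y=X_\phi$ and suppose that $X_\phi(w_j)=0$ for all $j$ and $\phi$. Integration by parts gives $X_\phi(a)=-D_x(c)+b\phi$, where $b\in\cA$ and $c=\sum c_i\phi^{(i)}$, with $b$ and $c_i$ independent of $\phi$. With this $c$ we have $\partial\nabla=b\phi$ and $\partial w_j=0$. Hence the right-hand side of \eqref{var} contains only the derivatives $\phi^{(i)}$ with $i<m$. If $X_\phi\pi-c\pi=\sum_{i\le l}\phi^{(i)}e_i$ and $e_l\ne0$, then the left-hand side contains $\phi^{(l+m)}e_l$, which is impossible. Thus $X_\phi\pi=c\pi$. For $e\in P^{\cA}$ we apply $X_\phi$ to $e\wedge\pi=0$ and get $X_\phi e\wedge\pi=0$, that is, $X_\phi e\in P^{\cA}$.
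\end{proof}

As an illustration, take the Liouville equation. Here $Q$ has the basis $e$, $e_1$, $\bar e_1$ formed by the classes of $du$, $du_1$, $d\bar u_1$, and
\[
D_xe=e_1,\qquad D_xe_1=u_1e_1,\qquad D_x\bar e_1=\exp(u)\,e .
\]
Let $P$ be the image of $\bar V$, so that $\pi=e\wedge\bar e_1$. Then $D_x\pi=e_1\wedge\bar e_1$ and $(D_x-u_1)D_x\pi=\exp(u)\,e_1\wedge e$. Consequently,
\[
\cD=(D_x-2u_1)\circ(D_x-u_1)\circ D_x=\nabla^3+2w\nabla+D_x(w),\qquad \nabla=D_x-u_1,\qquad w=u_2-\frac{u_1^2}{2}.
\]

The next lemma turns a shortage of integrals in $\cK$ into a supply of drivers to which Lemma~\ref{key} applies.

\begin{Lemma}\label{rank}
There exist $n-r(\cK)$ essentially independent $x$-drivers that annihilate every element of $\cC$.
\end{Lemma}

\begin{proof}
Put $r=r(\cK)$, and let $\mathcal W$ be the span over $\cC$ of the forms $dw$, $w\in\cC$. We first check that the separant of any non-zero $\omega=\sum_jc_j\,dw_j\in\mathcal W$ is the separant of an integral from $\cC$. Let all $dw_j$ lie in $V_l$, and put
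\[
w=\sum_j\sum_{i=0}^{l}\binom{N}{i}D_x^i(c_j)\,D_x^{N-i}(w_j)\in\cC .
\]
In the Leibniz expansion of $D_x^N\omega$, the terms with $D_x^i(c_j)$, $i>l$, lie in $V_{N-1}$. So do the forms $dD_x^i(c_j)$, $i\le l$, if $N$ is large. Then $dw\equiv D_x^N\omega$ modulo $V_{N-1}$, and $w$ has the same separant as $\omega$.

Choose essentially independent integrals $w^1,\dots,w^r\in\cC$. Applying powers of $D_x$, we may assume that they have the same order $p$. By the maximality of $r$, the separant of any non-zero element of $\mathcal W$ is a unique linear combination of their separants over $\cK$. All these separants satisfy $D_y(\nu)+\nu F_{u_x}=0$ by \eqref{top}, so the coefficients of the combination belong to $\cC$. Lowering the order step by step, we see that each $dw$, $w\in\cC$, is a linear combination of the forms $dD_x^i(w^a)$ modulo $V_{p-1}$.

Suppose that a driver of order $k$ annihilates $w^1,\dots,w^r$. Then, for all $w\in\cC$, the expression $X_\phi(w)$ involves only $\phi^{(i)}$ with $i<p+k$. Since this also holds for $X_\phi(D_x^Nw)=D_x^NX_\phi(w)$ with any $N$, we get $X_\phi(w)=0$. It is thus enough to find $n-r$ essentially independent drivers annihilating the vector $W=(w^1,\dots,w^r)^\top$.

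Take a full set of $x$-drivers, equalize their orders by composing them on the right with powers of $D_x$, and let $S$ be the matrix operator with these columns. Its leading coefficient is invertible. The $r\times n$ operator $B=W_*\circ S$ maps vector functions of $x$ into $\cI^r$, so its coefficients lie in $\cI$. Let its order be at most $b$. The columns $R\in\cI[D_x]^n$ of order at most $N$ with $B\circ R=0$ form a right vector space $\mathcal R_N$ over $\cI$, and
\[
\dim\mathcal R_N\ge n(N+1)-r(N+b+1).
\]
Hence $\dim\mathcal R_N/\mathcal R_{N-1}\ge n-r$ for some $N$. This gives $n-r$ columns $R$ whose leading coefficients are linearly independent over $\cI$, and therefore over $\cA$. The corresponding operators $S\circ R$ are the required drivers.
\end{proof}

\section{Existence of integrals in the field of the system}\label{exist}

\subsection{Systems with a known symmetry}

\begin{Theorem}\label{sym}
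Let system \eqref{hyp} have full sets of $x$- and $y$-drivers, and let $\cK$ be an admissible field. Suppose that $f\in\cK^n$ is a symmetry that does not depend on $u_i$ for $i>s$, where $s\ge1$. Then $r(\cK)\ge\operatorname{rank}f_{u_s}$.
\end{Theorem}

\begin{proof}
The subspace $N=\{\omega\in\bar T\colon\omega(f)=0\}$ has codimension at most one in $\bar T$ and is stable under $D_x$ and $D_y$. For any $x$-driver $\sigma$, the map $\phi\mapsto[\sigma(\phi),f]$ is an $x$-driver or zero. By \eqref{pair} and Lemma~\ref{tor}$(b)$,\,$(c)$, the space $N^{\cA}$ is stable under $X_\phi$. Therefore
\[
E=\cM/(T+N)\oplus\cK
\]
is a natural space. Denoting classes by square brackets, we consider its $D_y$-stable subspace
\[
P=\{([\omega],\omega(f))\colon\omega\in\bar V\}.
\]
If $\omega\in\bar V$ and $[\omega]=0$, then $\omega\in N$ by \eqref{cap}, and so $\omega(f)=0$. Hence $(0,1)\notin P$, and consequently $(0,1)\notin P^{\cA}$.

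Let $\sigma=\sum_{i\le k}\varsigma_iD_x^i$ annihilate $\cC$. By Lemma~\ref{key}, for each component $f^a$ of $f$ the space $P^{\cA}$ contains
\[
X_\phi([du^a],f^a)=\bigg(\sum_{i=0}^k\phi^{(i)}[d\varsigma_i^a],\ f^a_*(\sigma(\phi))\bigg).
\]
The coefficient of $\phi^{(k+s)}$ in this expression is $(0,f^a_{u_s}\varsigma_k)$. It also belongs to $P^{\cA}$, so $f_{u_s}\varsigma_k=0$. Lemma~\ref{rank} provides $n-r(\cK)$ linearly independent vectors $\varsigma_k$ with this property.
\end{proof}

If $F$ does not depend on $x$, then $f=u_x$ is a symmetry, and we obtain the following statement.

\begin{Corollary}\label{aut}
If a system \eqref{hyp} with full sets of $x$- and $y$-drivers does not contain $x$ explicitly, then $\cK_F$ contains a full set of $x$-integrals. In particular, an autonomous system has full sets of drivers if and only if $\cK_F$ contains full sets of $x$- and $y$-integrals. These integrals do not depend explicitly on $x$ and $y$, and they are rational or algebraic whenever $F$ is.
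\end{Corollary}

The equation $u_{xy}=u_xu_y$ shows that integrals of the least order need not lie in $\cK_F$. Its first-order $x$-integrals are functions of $x$ and $e^{-u}u_x$, whereas the elements of $\cK_F$ do not depend on $u$.

\subsection{Arbitrary systems}

Without a known symmetry, we use subspaces that record the whole dependence of $F$ on $u_x$. The outcome resembles the relation between invariants and symmetries in Cartan's equivalence method \cite{Olv}.

\begin{Theorem}\label{main}
Let system \eqref{hyp} have full sets of $x$- and $y$-drivers. Then $r(\cK)\ge n-\mu$ for every admissible field $\cK$. In particular, $\cK_F$ contains a full set of $x$-integrals if the system has no point $x$-driver.
\end{Theorem}

\begin{proof}
We shall show that a driver annihilating $\cC$ can be turned into a point driver that has the same separant at the base point.

\emph{Step 1: the subspaces.} Let $v=(v^1,\dots,v^n)^\top$ be formal variables, and let $\mathfrak m$ be the ideal they generate in $\cA[[v]]$. If $g$ does not depend on $u_i$, $i\ge2$, let $\tau(g)\in\cA[[v]]$ be the Taylor series obtained by substituting $u_1+v$ for $u_1$. Put
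\[
G(v)=\tau(F)-F .
\]
This series has coefficients in $\cK$ and no constant term. Extend $D_y$ to $\cA[[v]]$ by the formula $D_y(v)=G(v)$. Then $D_y$ preserves the powers of $\mathfrak m$. It also commutes with $\tau$, because $D_y(u_1+v)=\tau(F)$.

Define a linear map $\chi\colon\bar V^{\cA}\to\mathfrak m$ by $\chi(d\bar u_j)=D_y^j(v)$, $j\ge0$. It commutes with $D_y$ and maps $\bar V$ into $\cK[[v]]$. Since $v=(\tau-1)u_1$, we have $D_y^j(v)=(\tau-1)D_x(\bar u_j)$. It follows that
\[
\chi(dg)=(\tau-1)D_x(g)\qquad\text{for } g=g(x,y,u,\bar u_1,\bar u_2,\dots).
\]
Thus $\chi$ vanishes on differentials of $y$-integrals and, by Lemma~\ref{frob}, on $\bar T^{\cA}$.

Let $P$ be the image of $\bar V$ in $Q$. By \eqref{cap} we have $P\cong\bar V/\bar T$, so $\chi$ is defined on $P$. We extend it multiplicatively to the symmetric algebra of $P$. For each $N\ge1$,
\[
P_N=\bigg\{e\in\bigoplus_{i=1}^N\operatorname{Sym}^iP\colon\ \chi(e)\in\mathfrak m^{N+1}\bigg\}
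\]
is a $D_y$-stable subspace of the natural space $\bigoplus_{i=1}^N\operatorname{Sym}^iQ$. It is the kernel of a linear map, so $P_N^{\cA}$ has the same description over $\cA$.

\emph{Step 2: an identity for a driver annihilating $\cC$.} Let $\sigma=\sum_{i\le k}\varsigma_iD_x^i$ be such a driver. By Lemma~\ref{key}, the operators $X_\phi$ preserve $P^{\cA}$ and all $P_N^{\cA}$. Since $X_\phi[du]=\sum\phi^{(i)}[d\varsigma_i]$, the components of $d\varsigma_i$ lie in $(\bar V+T)^{\cA}$. They also lie in $V_p^{\cA}$ for some $p\ge1$, and $V_p\cap(\bar V+T)=V_0\oplus T_p$. By Lemma~\ref{frob}, there is a vector $z$ of $x$-integrals such that $dz$ is a basis of $T_p^{\cA}$. Then
\[
\varsigma_i=\Sigma_i(x,y,u,z),\qquad \sigma(\phi)=\Gamma(x,y,u,z),\qquad \Gamma=\sum_i\phi^{(i)}(x)\Sigma_i ,
\]
with analytic $\Sigma_i$. Let $A=\Gamma_u$ be the matrix of partial derivatives at fixed $z$. We have
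\begin{gather}\label{XA}
X_\phi[du]=A[du],\qquad X_\phi[d\bar u_1]=D_y(A)[du]+A[d\bar u_1].
\end{gather}

Let $G_N$ be the Taylor polynomial of $G$ of degree $N$. The components of $[d\bar u_1]-G_N([du])$ belong to $P_N$, so their images under $X_\phi$ belong to $P_N^{\cA}$. We compute these images by \eqref{XA}, apply $\chi$ and let $N$ grow. This gives
\begin{gather}\label{ident}
D_y(A)v+AG(v)=X_\phi(G)(v)+G_v(v)Av ,
\end{gather}
where $X_\phi$ acts on the coefficients of $G$.

\emph{Step 3: freezing the integrals.} Complete $z$ to a vector $\hat z$ of $x$-integrals such that $d\hat z$ is a basis of $T_{p+1}^{\cA}$. Then $D_x(z)=h(x,\hat z)$ for some function $h$. We take the base point so that all these functions are analytic there and the components of $du$, $d\bar u_1$, $d\hat z$ are linearly independent there. The latter is possible because $T\cap\bar V=0$. This choice does not depend on $\phi$.

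Let $x_0$, $y_0$ be the values of $x$, $y$ at the base point. Choose a polynomial $u^0(x)$ whose derivatives at $x_0$ up to order $p+1$ are the coordinates $u,u_1,\dots,u_{p+1}$ of the base point. Let $c(x)$ and $\hat c(x)$ be the results of substituting $y=y_0$, $u=u^0(x)$ into $z$ and $\hat z$. Then $dc/dx=h(x,\hat c(x))$. Hence on the submanifold
\[
Z=\{\hat z=\hat c(x)\},
\]
which passes through the base point, we have $z=c$ and $D_x(z)=dc/dx$. The projection of $Z$ to the space of $(x,y,u,u_y)$ is a submersion at the base point.

Put $\Phi(x,y,u)=\Gamma(x,y,u,c(x))$ and $g=\sigma(\phi)$. Since $D_y(z)=0$, the chain rule shows that the following equalities hold at the points of $Z$:
\begin{gather}\label{onZ}
\begin{gathered}
\Phi=g,\qquad D_x\Phi=D_xg,\qquad D_y\Phi=D_yg,\qquad D_xD_y\Phi=D_xD_yg,\\
\Phi_u=A,\qquad D_y(\Phi_u)=D_y(A).
\end{gathered}
\end{gather}
The function $H=L(\Phi)$ depends only on $x$, $y$, $u$, $u_x$, $u_y$. It vanishes on $Z$ by \eqref{onZ}. From $D_x\Phi=\Phi_x+\Phi_uu_x$ and $D_xD_y\Phi=D_y(\Phi_x)+D_y(\Phi_u)u_x+\Phi_uF$ we find
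\[
\tau(H)-H=D_y(\Phi_u)v+\Phi_uG-G_v\Phi_uv-\big(G_u\Phi+G_{u_x}D_x\Phi+G_{u_y}D_y\Phi\big).
\]
On $Z$ the expression in parentheses equals $X_\phi(G)$, so the right-hand side vanishes there by \eqref{ident} and \eqref{onZ}. Thus $H(x,y,u,u_x+v,u_y)=0$ for all points of $Z$ near the base point and all small $v$. These arguments fill an open set, and therefore $H=0$ identically.

As $\phi$ is arbitrary, the operator $\sum_i\Sigma_i(x,y,u,c(x))D_x^i$ maps every function of $x$ into a symmetry. Its coefficients depend only on $x$, $y$, $u$ and coincide with those of $\sigma$ at the base point. We apply this construction to the $n-r(\cK)$ drivers of Lemma~\ref{rank}, at a base point where their separants are linearly independent, and obtain $\mu\ge n-r(\cK)$.
\end{proof}

By \eqref{chain}, the separant $\varsigma(x,y,u)$ of a point driver satisfies
\begin{gather}\label{psep}
\varsigma_y+\varsigma_uu_y=F_{u_x}\varsigma .
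\end{gather}
Hence $\mu=0$ whenever this overdetermined linear system has no non-zero solution. For $n=1$, this is so if $F_{u_xu_x}\ne0$.

A transformation $\tilde u=\Psi(x,y,u)$ takes \eqref{hyp} into a system $\tilde u_{xy}=\tilde F$ of the same form. It preserves $\mu$ and the essential independence of integrals, but it changes the field of the system. The next theorem shows that the bound $n-\mu$ cannot be improved on any class of equivalent systems.

\begin{Theorem}\label{sharp}
For every system \eqref{hyp} with full sets of $x$- and $y$-drivers there is a local transformation $\tilde u=\Psi(x,y,u)$ such that $r(\cK_{\tilde F})=n-\mu$. Consequently, the field of the system contains a full set of $x$-integrals for every choice of the unknown $\tilde u$ if and only if $\mu=0$.
\end{Theorem}

\begin{proof}
Fix $\mu$ essentially independent point drivers. Let $\cK_1$ be obtained from $\cK_F$ by adjoining $x$, $y$, $u$ and the coefficients of these drivers with all their partial derivatives. This field is countable. By the Baire theorem, we can choose the base point so that all non-zero elements of $\cK_1$ have finite non-zero values there. Let $\Psi(x,y,u)$ be a convergent series at this point whose Taylor coefficients are algebraically independent over the countable field of these values. Then $\det\Psi_u\ne0$, and the components of all partial derivatives $\Psi_\alpha=\partial^\alpha\Psi$ are algebraically independent over $\cK_1$. The field $\cK_2$ that they generate over $\cK_1$ is closed under partial derivatives in both the old and the new variables, and it contains $\cK_{\tilde F}$.

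Every $x$-integral $w\in\cK_2$ lies in $\cK_1$. Indeed, otherwise choose, among the $\Psi_\alpha$ on which $w$ depends, one with the largest number of differentiations in $y$. Then $D_y(w)$ contains $\partial_y\Psi_\alpha$ with the non-zero coefficient $\partial w/\partial\Psi_\alpha$.

Let $\sigma$ be one of the chosen drivers, and let $g=\sigma(x^j)\in\cK_1^n$. Define a derivation $\delta$ of $\cK_2$ by
\[
\delta(\cK_1)=0,\qquad \delta(\Psi_\alpha)=\partial^\alpha(\Psi_ug).
\]
Since $g$ depends only on $x$, $y$, $u$, this derivation commutes with the partial derivatives in the old variables, and hence with $D_x$ and $D_y$. The derivation $Y=X_g-\delta$ commutes with $D_x$, $D_y$ and annihilates $x$, $y$ and $\tilde u$. Therefore it annihilates all the new variables $\zeta$ (that is, $x$, $y$, $\tilde u$ and the derivatives of $\tilde u$), as well as $\tilde F=D_xD_y\tilde u$.

Let $\mathbf d$ be the full differential, including $dx$ and $dy$. Let $X_g$ act on 1-forms as the Lie derivative, and let $\delta$ act on their coefficients in the old variables. Both actions commute with $\mathbf d$. So, if $Y(h)=0$, then $0=Y(\mathbf dh)=\sum_\zeta Y(\partial h/\partial\zeta)\,\mathbf d\zeta$. By induction, $Y$ annihilates all partial derivatives of $\tilde F$, and thus the whole field $\cK_{\tilde F}$.

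If $w\in\cK_{\tilde F}$ is an $x$-integral, then $w\in\cK_1$ and $X_g(w)=Y(w)+\delta(w)=0$. This holds for all $j$, so $w_*\circ\sigma=0$, and the product of the separants of $w$ and $\sigma$ is zero. Hence $r(\cK_{\tilde F})\le n-\mu$. The opposite inequality is Theorem~\ref{main}.
\end{proof}

\subsection{Drivers and Noether operators}

The drivers in the hypotheses of the above theorems may have arbitrary analytic coefficients. Once a full set of integrals has been found in $\cK$, they can be replaced by drivers over $\cK$. This is the result of \cite{StS} with the field of coefficients kept under control.

\begin{Proposition}\label{drv}
If the system is Darboux integrable and $r(\cK)=n$, then it has a full set of $x$-drivers with coefficients in $\cK$.
\end{Proposition}

\begin{proof}
Let $W=(w^1,\dots,w^n)^\top\in\cK^n$ consist of essentially independent integrals of the same order. As shown in \cite[Section~2.3]{St17}, there is a matrix operator $\mathfrak S$ in $D_x$ such that
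\[
D_y\circ W_*=\mathfrak S\circ L,\qquad W_*=\mathfrak S\circ(D_x-F_{u_y}).
\]
The second equality shows that $\mathfrak S$ has coefficients in $\cK$. The leading coefficients of $W_*$ and $\mathfrak S$ are invertible, so both operators are invertible over the skew field $\cK((D_x^{-1}))$ of pseudodifferential operators. For $C=W_*^{-1}$ we obtain $L\circ C=\mathfrak S^{-1}\circ D_y$.

The terms without $D_y$ in this equality say that $C$ solves the linearized system, if $D_x$ acts by left composition and $D_y$ acts on coefficients. Hence there is a $\cK$-linear map $\kappa$ from $\cM$ to rows over $\cK((D_x^{-1}))$ that commutes with $D_x$, $D_y$ and sends $du^a$ to the $a$-th row of $C$. It vanishes on $\bar T$ and sends the forms $dw^a$ to the unit rows.

Let $J$ be the right ideal of those $R\in\cK[D_x]$ for which $\kappa(\omega)\circ R$ is a differential operator for all $\omega\in\cM$. The $D_x$-stable subspace $\bar T+\sum_a\cK[D_x]\,dw^a$ has finite codimension in $\cM$, and $\kappa$ maps it to differential operators. Therefore every entry of every $\kappa(\omega)$ is a left fraction of differential operators, and hence also a right fraction. A common right denominator for a basis of a complement to this subspace is a non-zero element of $J$.

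The identity $\kappa(\omega)\circ D_y(R)=D_y(\kappa(\omega)\circ R)-\kappa(D_y\omega)\circ R$ shows that $J$ is stable under the action of $D_y$ on coefficients. So the monic $R\in J$ of the least order has coefficients in $\cC$. Then $S=C\circ R$ is a differential operator over $\cK$ with an invertible leading coefficient, and $L\circ S=\mathfrak S^{-1}\circ R\circ D_y$. Its columns are the required drivers.
\end{proof}

According to \cite[Section~5.2]{St17}, the operators $S\circ S^\dagger\circ(D_x+F_{u_y}^\top)$ and $\mathfrak S^\dagger\circ W_*$, where $\dagger$ denotes the formal adjoint, are non-trivial direct and inverse Noether operators of \eqref{hyp}. Thus, if $F$ does not depend on $x$ or if $\mu=0$, Noether operators of both kinds can be chosen with coefficients in $\cK_F$.

\section{Systems with rational and algebraic right-hand sides}\label{alg}

\subsection{Scalar equations}

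For a scalar equation with algebraic $F$, the obstruction caused by a point driver can be removed.

\begin{Theorem}\label{scal}
Let $n=1$, let $F$ be an algebraic function, and let equation \eqref{hyp} have an $x$-driver and a $y$-driver $($equivalently, be Darboux integrable$)$. Then it has an $x$-integral and a $y$-integral that are rational functions of $x$, $y$, $u$, the derivatives of $u$, and $F$.
\end{Theorem}

In this subsection $\cK$ is the field of all such rational functions with complex coefficients. It is admissible because $F$ is algebraic. We need the following theorem on parallel telescoping, due to Chen, Feng, Li and Singer \cite[Section~3.2]{CFLS}. Let $f_1,\dots,f_l$ belong to a finite-dimensional space of functions over $\mathbb C(x,z_1,\dots,z_l)$ that is closed under all partial derivatives, and let $\partial f_i/\partial z_j=\partial f_j/\partial z_i$. Then there are a non-zero operator $R\in\mathbb C(x)[\partial_x]$ and an element $h$ of this space such that $R(f_i)=\partial h/\partial z_i$ for all $i$.

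\begin{Lemma}\label{tel}
Let all logarithmic partial derivatives of a function $\lambda(x,y,u)\ne0$ belong to $\cK$. If there is an $x$-integral $w$ with $dw\in\lambda\cM$, then $\cK$ contains an $x$-integral.
\end{Lemma}

\begin{proof}
The derivatives $w_{u_i}$ lie in $\lambda\cK$, and so does $w_y$, because $D_y(w)=0$. Let $z$ be a sufficiently long list of the variables other than $x$. We apply the cited theorem to the functions $\partial w/\partial z_i$ and the space $\lambda\,\mathbb C(x,z)(F)$. It gives $R=\sum R_j(x)\partial_x^j\ne0$ and $h\in\lambda\cK$ such that $R(w)-h=b(x)$ depends only on $x$. By induction on $j$, we have $D_x^j(w)-\partial_x^j(w)\in\lambda\cK$. Therefore the $x$-integral $W=\sum R_jD_x^j(w)-b$ belongs to $\lambda\cK$. Then $D_x(W)/W$ is an $x$-integral that belongs to $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scal}]
By Theorem~\ref{main}, we may assume that there is a point $x$-driver. Its separant $\varsigma$ satisfies \eqref{psep}, so
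\[
(\ln\varsigma)_u=F_{u_xu_y}\in\cK,\qquad (\ln\varsigma)_y=F_{u_x}-u_yF_{u_xu_y}\in\cK .
\]

We first find $a\in\cK$ such that $D_y(a)+D_x(F_{u_x})=0$. The $\cK[D_x]$-module $\cM/\bar T$ is torsion-free and contains $V\cong\cK[D_x]$ as a subspace of finite codimension. Hence it is free with one generator $\nu$. Write the class of $du$ as $B\nu$, where $B\in\cK[D_x]$ has order $k$, and rescale $\nu$ so that $B$ is monic. The module $\cM/\bar T$ is the union of the finite-dimensional $D_y$-stable subspaces $(V_i+\bar V)/\bar T$. So the operator $c\in\cK[D_x]$ defined by $D_y\nu=c\nu$ must be a function, since otherwise the orders of the operators expressing $D_y^j\nu$ through $\nu$ would grow without bound. The coefficient of $D_x^{k+1}\nu$ in the identity $L(B\nu)=0$ gives $c=F_{u_x}$. The space $Q$ is non-zero, as $du\notin T+\bar T$ by \eqref{cap}. Hence the image $\pi$ of $\nu$ in $Q$ is non-zero, and $D_y\pi=F_{u_x}\pi$. Formula \eqref{ac} for the line spanned by $\pi$ provides the required $a$.

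Now $I=D_x(\ln\varsigma)+a$ belongs to $\cI$, and $dI=D_x((\ln\varsigma)_u\,du)+da\in\cM$. If $dI\ne0$, we apply Lemma~\ref{tel} with $\lambda=1$.

If $dI=0$, then $I$ is a function of $x$. Multiplying $\varsigma$ by a function of $x$, we can make $I=0$, and then also $(\ln\varsigma)_x=-a-(\ln\varsigma)_uu_x\in\cK$. Let $p$ be the least index with $T_p\ne0$. The space $T_p$ is spanned by a single form $\omega\in\cM$ with separant $1$, and Lemma~\ref{frob} gives an integral $w$ with $dw=w_{u_p}\omega$. By \eqref{top} and \eqref{psep}, the function $\varsigma w_{u_p}$ belongs to $\cI$. Its differential lies in $T_p^{\cA}$, so it has the form $h(x,w)$. Replacing $w$ by $\int dw/h(x,w)$, we obtain $dw=\varsigma^{-1}\omega$. It remains to apply Lemma~\ref{tel} with $\lambda=\varsigma^{-1}$.
\end{proof}

\subsection{Two-component systems without a full set of rational integrals}

We conclude with two examples. The first shows that Theorem~\ref{scal} does not extend to $n=2$:
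\begin{gather}\label{ex1}
u^1_{xy}=\frac{u^1_xu^1_y}{u^1}-\frac{u^1}{y},\qquad
u^2_{xy}=\frac{u^1_x}{u^1}\left(u^2_y+\frac{xu^2}{y}+\frac1{y-1}\right)-\frac{xu^2_x+u^2}{y}.
\end{gather}
The second shows that the hypothesis on drivers in Corollary~\ref{aut} cannot be replaced by the existence of a full set of $x$-integrals alone:
\begin{gather}\label{ex2}
u^1_{xy}=0,\qquad u^2_{xy}=-\frac{u^1_xu^2_x}{y}+\frac1{y-1}.
\end{gather}
The superscripts here number the components of $u$.

\begin{Proposition}\label{counter}
System \eqref{ex1} is Darboux integrable, and system \eqref{ex2} has a full set of $x$-integrals. Neither system has a full set of rational $x$-integrals.
\end{Proposition}

\begin{proof}
System \eqref{ex1} states that $D_x$ annihilates the functions
\[
\frac{u^1_y}{u^1}+\frac xy,\qquad \frac1{u^1}\left(u^2_y+\frac{xu^2}{y}+\frac1{y-1}\right),
\]
and these are essentially independent $y$-integrals. For $\alpha=u^1_x/u^1$ and $\beta=u^2_x-\alpha u^2$ we have
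\begin{gather}\label{ode}
D_y(\alpha)=-\frac1y,\qquad D_y(\beta)=-\frac{x\beta}{y}+\frac{\alpha}{y-1}.
\end{gather}
This gives the essentially independent $x$-integrals
\begin{gather}\label{w12}
w^1=\alpha+\ln y,\qquad w^2=y^x\beta-\int_{y_0}^y\frac{t^x(w^1-\ln t)}{t-1}\,dt .
\end{gather}

Let $w$ be a rational $x$-integral. Write it as a rational function of $x$, $y$, $u$ and $\alpha_i=D_x^i(\alpha)$, $\beta_i=D_x^i(\beta)$, $0\le i\le k$. The coefficient of $u_y$ in $D_y(w)=0$ shows that $w$ does not depend on $u$ in these variables. Thus $w$ is a first integral of the linear ordinary differential system for $\alpha_i$, $\beta_i$ obtained by applying powers of $D_x$ to \eqref{ode}. In this system $x$ is a parameter, and the finite singular points are $y=0$ and $y=1$. Being single-valued, $w$ is invariant under the monodromy.

Consider a loop that starts at $y$, winds $j$ times around $0$, approaches $1$, encircles it once, and returns along the same path. By \eqref{w12}, this loop preserves all $\alpha_i$ and adds to $\beta_i$ the quantity
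\[
2\pi\mathrm{i}\,D_x^i\big(e^{-\ell x}(\alpha+\ell)\big)=2\pi\mathrm{i}\,e^{-\ell x}(D_x-\ell)^i(\alpha+\ell),\qquad \ell=\ln y-2\pi\mathrm{i}j .
\]
The last factor is a polynomial in $\ell$ of degree $i+1$, and $\ell$ takes infinitely many values. So, for fixed $x$, $y$, $\alpha_0,\dots,\alpha_k$, these translation vectors span $\mathbb C^{k+1}$. A rational function invariant under a translation is constant in the direction of this translation. Hence $w$ does not depend on $\beta_0,\dots,\beta_k$, and its separant is proportional to $(1,0)$.

For \eqref{ex2} put $\alpha=u^1_x$ and $\beta=u^2_x$. The functions $\alpha$ and $y^\alpha\beta-\int_{y_0}^yt^\alpha(t-1)^{-1}dt$ form a full set of $x$-integrals. The same loops now add $2\pi\mathrm{i}\,D_x^i(e^{-\ell\alpha})$ to $\beta_i$. If $\alpha_1\ne0$, this is $e^{-\ell\alpha}$ times a polynomial in $\ell$ of degree $i$. As before, the separant of every rational $x$-integral is proportional to $(1,0)$.
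\end{proof}

\end{document}
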